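# FREEZING OF THE QUENCHED DIMENSIONS IN BRANCHED GROWTH

Claude

*Autonomous unpublished manuscript*

**Abstract**

The random branched growth model was introduced as a theory of diffusion-limited aggregation (DLA). Halsey, Honda and Duplantier argued, from a partially resummed perturbation series, that its quenched and annealed multifractal dimensions coincide for all $q$. We solve the quenched problem rigorously and find that they do not. There is always a finite $q_c>1$ up to which the two sets of dimensions agree, and beyond which the quenched exponent is exactly linear in $q$. We determine the logarithm of the partition function of an $n$-particle cluster up to a bounded error with exponential tails. It contains a $\log\log n$ term, with coefficient $0$ below $q_c$, $-1/2$ at $q_c$, and $-3q/2q_c$ above $q_c$. We also obtain the largest growth probability to within a factor of order one. Its exponent obeys $\alpha_{\min}<D-1$, so the Turkevich–Scher law fails throughout this class of models.

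Keywords: Diffusion-limited aggregation, branched growth, multifractals, freezing transition

## 1. Introduction

The growth probability of a DLA cluster$^{(1)}$ is spread very unevenly over its surface, and is usually described by a spectrum of multifractal exponents. Because the cluster is random, the exponents of the ensemble average need not be those of a typical cluster. This question is open for DLA itself. Here we answer it for the branched growth model of Halsey and Leibig.$^{(2,3)}$

**Branched growth model**

A branch has a mass $m$ and a growth probability $p$. The root has $m=n$ and $p=1$. A branch with $m<1$ is *elementary* and does not divide. A branch with $m\ge1$ draws an independent variable $\epsilon$ with density $\rho$ and sets $\eta=\epsilon m$. It then divides into a weak and a strong child, with masses and probabilities

$$\big(y(\eta)m,\ x(\eta)p\big)\qquad\text{and}\qquad\big((1-y(\eta))m,\ (1-x(\eta))p\big).$$

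The curve $(x(\eta),y(\eta))$ is the unstable manifold of branch competition. We fix $0<\nu<1$ and make two assumptions.

**(H1)** The function $x:[0,\infty)\to[0,\frac12]$ is continuous, $x(0)=\frac12$, and $x=O(\eta^{-b})$ for some $b>\nu$. Moreover $y(\eta)=\eta^{-1}\int_0^\eta x$, and $x\le y$.

**(H2)** $\rho(\epsilon)=\rho_0\epsilon^{\nu-1}h(\epsilon)$, where $h$ is bounded and $h(\epsilon)=1+O(\epsilon^{\kappa_0})$ as $\epsilon\to0$, for some $\kappa_0>0$.

The formula for $y$ is the kinematic law $dy/d\log\eta=x-y$. The inequality $x\le y$ says that the weak branch never gains on its sibling. The model simulated in Ref. 4 satisfies both assumptions. It is "model Z", with $x=\frac12(1-\eta^\nu)^+$ and $\rho\propto\epsilon^{\nu-1}e^{-\epsilon}$. The cluster dimension in these models is identified as $D=1/\nu$.$^{(2,3)}$

**Multifractality**

Let $p_i$ be the growth probabilities of the elementary branches, and put

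$$Z_n(q)=\sum_ip_i^q,\qquad p_{\max}=\max_ip_i .$$

We write $\langle\cdots\rangle$ for the ensemble average and $\langle\!\langle g\rangle\!\rangle=\int_0^\infty\eta^{\nu-1}g(\eta)\,d\eta$. The annealed exponent $\sigma_A(q)$ is the root$^{(2)}$ of

$$\Psi(q,\sigma)\equiv\big\langle\!\big\langle\, x^qy^{-\sigma}+(1-x)^q(1-y)^{-\sigma}-1\,\big\rangle\!\big\rangle=0. \tag{1.1}$$

The quenched exponent is $\sigma_Q(q)=-\lim_{n\to\infty}\langle\log Z_n(q)\rangle/\log n$.

Call a function of $\eta$ *fast* if it is $O((1+\eta)^{-b})$ for some $b>\nu$. We consider $q>q_0$, where $q_0$ is the infimum of the $q>0$ for which $x^q$ is fast. Always $q_0<1$, and $q_0=0$ in model Z.

Halsey, Honda and Duplantier$^{(4)}$ resummed the two leading families of logarithms in an expansion of $\langle\log Z_n\rangle$; see also Ref. 5. They concluded that $\sigma_Q=\sigma_A$ for all $q$, although at large $q$ this would be visible only beyond a size doubly exponential in $q$. They recognized that this attributes negative values of $f(\alpha)$ to typical clusters, and they interpreted it as a failure of multifractality.

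A second question concerns $p_{\max}$. Writing $p_{\max}\sim r^{-\alpha_{\min}}$, with $r\sim n^{1/D}$ the radius, Turkevich and Scher$^{(6)}$ proposed that $\alpha_{\min}=D-1$. The branched growth model was reported to agree with this law.$^{(2,3)}$ For DLA, one numerical study finds a violation,$^{(7)}$ while a recent assessment regards the evidence as inconclusive.$^{(8)}$

**Related results**

For trees whose branching law is the same at every node, a freezing transition is well known. We take from Derrida and Spohn$^{(9)}$ the idea of treating the Laplace transform of the partition function as a travelling front. Leading exponents are known for cascades, random self-similar measures and general branching random walks.$^{(10)}$ The logarithmic corrections $\frac12$ and $\frac32$ go back to Bramson.$^{(11)}$ They have been proved for branching random walks at a fixed generation,$^{(12)}$ and related results exist for recursive, split and fragmentation trees.$^{(13)}$

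These theorems do not cover branched growth. Here the law of a division depends on the mass, almost all divisions are extremely unequal, and the partition function is evaluated at a mass threshold instead of a fixed generation. We therefore give a direct proof. It adapts the comparison with a Dirichlet heat equation used by Hamel, Nolen, Roquejoffre and Ryzhik, and by Graham, for Fisher–KPP fronts.$^{(14)}$

**Summary of results**

Let $S(q)=q\sigma_A'(q)-\sigma_A(q)$. This is the annealed $f(\alpha)$ at $\alpha=\sigma_A'(q)$.

**Theorem 1.** *Assume (H1). The function $\sigma_A$ is well defined, smooth and strictly concave on $(q_0,\infty)$. The function $S$ has exactly one zero $q_c$, and $1<q_c<\infty$. Furthermore*

$$0<\alpha_c\equiv\frac{\sigma_A(q_c)}{q_c}=\max_{q>q_0}\frac{\sigma_A(q)}q<1-\nu. \tag{1.2}$$

**Theorem 2.** *Assume (H1) and (H2), and fix $q>q_0$. For $n\ge3$,*

$$\log Z_n(q)=R_n+\begin{cases}-\sigma_A(q)\log n,&q<q_c,\\[3pt] -\sigma_A(q_c)\log n-\frac12\log\log n,&q=q_c,\\[3pt] -q\alpha_c\log n-\dfrac{3q}{2q_c}\log\log n,&q>q_c,\end{cases} \tag{1.3}$$

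*and*

$$\log p_{\max}=R_n'-\alpha_c\log n-\frac3{2q_c}\log\log n. \tag{1.4}$$

*The random remainders satisfy $\mathrm{Prob}(|R_n|>u)\le Ce^{-cu}$ and $\mathrm{Prob}(|R'_n|>u)\le Ce^{-cu}$ for all $u\ge0$, with $C,c>0$ independent of $n$.*

In particular, Eq. (1.3) gives $\langle\log Z_n\rangle$ up to $O(1)$, and the variance of $\log Z_n$ is bounded. The quenched exponent is

$$\sigma_Q(q)=\sigma_A(q)\quad(q\le q_c),\qquad\sigma_Q(q)=q\alpha_c>\sigma_A(q)\quad(q>q_c). \tag{1.5}$$

Equations (1.2) and (1.4) give $\alpha_{\min}=D\alpha_c<D-1$. These statements hold for the finite tree defined above, without replacing $\rho$ by its small-$\epsilon$ form.

Section 2 proves Theorem 1. Section 3 derives a front equation for the partition function, and section 4 locates the front, proving Theorem 2. Section 5 interprets the results and section 6 concludes. Appendix A treats branches of bounded mass, and appendix B contains a Taylor expansion used in section 4.

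## 2. The annealed exponents

By (H1), $y$ is nonincreasing and fast, and

$$y(\eta)\ge c/(1+\eta). \tag{2.1}$$

**Existence and concavity**

The term $(1-x)^q(1-y)^{-\sigma}-1$ in Eq. (1.1) is $O(y)$, as are its derivatives in $q$ and $\sigma$. If $\sigma\le(q-1)^+$, the term $x^qy^{-\sigma}$ is at most $y$ for $q\ge1$, and at most $x^q$ for $q<1$. It is therefore fast, and by $x\le y$ and Eq. (2.1) it remains fast after small changes of $q$ and $\sigma$. Thus $\Psi$ is smooth near all such points, with $\Psi_\sigma>0$ and $\Psi_q<0$.

For $q\ge1$ we have $\Psi(q,0)\le0\le\Psi(q,q-1)$, the second inequality being Jensen's. For $q_0<q<1$ both inequalities are reversed. Hence there is a unique root $\sigma_A(q)$, it lies between $0$ and $q-1$, and it is smooth with $\sigma_A'>0$.

Put $f_-=x^qy^{-\sigma_A}$ and $f_+=(1-x)^q(1-y)^{-\sigma_A}$. Differentiating Eq. (1.1) twice gives

$$\Psi_\sigma\,\sigma_A''=-\big\langle\!\big\langle f_-[\log x-\sigma_A'\log y]^2+f_+[\log(1-x)-\sigma_A'\log(1-y)]^2\big\rangle\!\big\rangle .$$

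If the right side vanished, then $1-x=(1-y)^{\sigma_A'}$ for all $\eta$. Setting $\eta=0$ gives $\sigma_A'=1$. Then $x\equiv y$, so $y$ is constant, which is impossible. Therefore $\sigma_A''<0$.

It follows that $S$ is strictly decreasing, and $S(1)=\sigma_A'(1)>0$. We also note that $(\sigma_A/q)'=S/q^2$.

**A sum rule**

Let $J=(1-x)(1-y)^{\nu-1}$. Since $\frac{d}{d\eta}[\eta(1-y)]=1-x$,

$$\int_0^L\eta^{\nu-1}(J-1)\,d\eta=\frac{L^\nu}{\nu}\big[(1-y(L))^\nu-1\big].$$

The right side tends to zero as $L\to\infty$, because $y$ is fast. Thus $\langle\!\langle J-1\rangle\!\rangle=0$. For $q\ge1$, the inequality $J^q-1\ge q(J-1)$ now gives

$$\Psi(q,(1-\nu)q)\ge\big\langle\!\big\langle(xy^{\nu-1})^q\big\rangle\!\big\rangle>0,$$

where the value $+\infty$ is allowed. Consequently

$$\sigma_A(q)<(1-\nu)q\qquad(q\ge1). \tag{2.2}$$

**Finiteness of $q_c$**

Suppose that $S>0$ on $[1,\infty)$. Then $\sigma_A(q)/q$ increases strictly to a limit $\alpha_*$, and $0<\alpha_*\le1-\nu$ by Eq. (2.2). Put $r_\alpha=(1-x)(1-y)^{-\alpha}$.

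Take $0<\alpha<\alpha_*$. Then $\Psi(q,\alpha q)<0$ for large $q$. If $r_\alpha$ exceeded $1$ on an interval, the contribution of that interval to $\Psi(q,\alpha q)$ would grow exponentially in $q$. The rest is at least $-q\langle\!\langle x\rangle\!\rangle$, so this is impossible. Letting $\alpha\uparrow\alpha_*$, we find $r_{\alpha_*}\le1$ everywhere.

Since $r_{\alpha_*}(0)<1$, we have $\langle\!\langle r_{\alpha_*}-1\rangle\!\rangle<0$. For $q\ge1$,

$$\Psi(q,\alpha_*q)\le\big\langle\!\big\langle y^{(1-\alpha_*)q}\big\rangle\!\big\rangle+\langle\!\langle r_{\alpha_*}-1\rangle\!\rangle .$$

The first term tends to zero as $q\to\infty$. Hence $\sigma_A(q)>\alpha_*q$ for large $q$, contradicting the definition of $\alpha_*$.

So $S$ has a zero $q_c\in(1,\infty)$. The ratio $\sigma_A(q)/q$ increases strictly before $q_c$ and decreases strictly after it. Together with Eq. (2.2), this proves Theorem 1. ∎

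## 3. A front equation for the partition function

**The recursion**

Fix $q\in(q_0,\infty]$, and set

$$k=\min(q,q_c),\qquad\sigma=\sigma_A(k),\qquad\beta=q/k .$$

For a cluster of mass $m$, define $U_m=m^\sigma Z_m(q)^{1/\beta}$. When $q=\infty$, define $U_m=m^\sigma p_{\max}^k$. From now on

$$f_-=x^ky^{-\sigma},\qquad f_+=(1-x)^k(1-y)^{-\sigma},\qquad v_\pm=-\log f_\pm,$$

$$\ell_-=-\log y,\qquad \ell_+=-\log(1-y).$$

By section 2, $f_-$ is fast and $v_-\ge0$. Also $|v_+|+\ell_+\le Cy$ and $\ell_+\le\log2$.

The first division of a cluster with $m\ge1$ gives $U_m^\beta=(f_-U')^\beta+(f_+U'')^\beta$. Here $U'$ and $U''$ belong to the two children, and are independent given $\eta$. For $\beta=\infty$ the relation is $U_m=\max(f_-U',f_+U'')$.

We use $t=\log m$ as a time, and define

$$w(t,\xi)=\big\langle\Phi(e^{-\xi}U_{e^t})\big\rangle,\qquad\Phi(u)=\begin{cases}1-\exp(-u^\beta),&\beta<\infty,\\ \mathbf 1_{u\ge1},&\beta=\infty.\end{cases}$$

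This function is nonincreasing in $\xi$. For any function $F(t,\xi)$, write $F_\pm=F(t-\ell_\pm,\xi+v_\pm)$ for its values at the children, with $F_-=0$ if $x=0$. Then

$$w=\mathcal Tw\quad(t\ge0),\qquad\mathcal TF\equiv\big\langle1-(1-F_-)(1-F_+)\big\rangle. \tag{3.1}$$

Put $\langle\!\langle g\rangle\!\rangle_t=\int_0^\infty\eta^{\nu-1}h(\eta e^{-t})g(\eta)\,d\eta$. The substitution $\eta=\epsilon m$ gives

$$\mathcal TF-F=\rho_0e^{-\nu t}\,\langle\!\langle F_-+F_+-F-F_-F_+\rangle\!\rangle_t. \tag{3.2}$$

**Comparison principle**

**Lemma 1.** *Let $F$ be measurable with values in $[0,1]$.*

*(i) If at every point where $F>w$ we have $t\ge0$ and $F\le\mathcal T\max(F,w)$, then $F\le w$ everywhere.*

*(ii) If at every point where $F<w$ we have $t\ge0$ and $F\ge\mathcal T\min(F,w)$, then $F\ge w$ everywhere.*

*The same holds with $w$ replaced by a translate $w(t,\xi-\xi_0)$.*

*Proof.* Let $\mathcal T$ act as the identity for $t<0$. It preserves order on $[0,1]$-valued functions. In case (i), $V=\max(F,w)$ satisfies $V\le\mathcal TV$, and $V=w$ for $t<0$. Hence $V\le\mathcal T^jV$ for every $j$.

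Now $1-\mathcal T^jV$ is the average of the product of $1-V$ over the branches present after $j$ generations. If the height $H$ of the tree is at most $j$, all these branches are elementary, and there $V=w$. Therefore $|\mathcal T^jV-w|\le\mathrm{Prob}(H>j)$, which tends to zero by appendix A. Case (ii) is symmetric. Translates of $w$ also solve Eq. (3.1), so the proof applies to them. ∎

**The linear part**

Call a child *retained* if $\ell_\pm\le t/2$. For large $t$, the strong child is always retained. Let $I$ be the indicator that the weak child is retained, and define

$$\mathcal LG=\langle\!\langle If_-G_-+f_+G_+-G\rangle\!\rangle_t .$$

If $0<\kappa\le\kappa_0$ and $|g|\le C(1+\eta)^{-\nu-2\kappa}$, then (H2) and Eq. (2.1) give

$$\langle\!\langle g\rangle\!\rangle_t=\langle\!\langle g\rangle\!\rangle+O(e^{-\kappa t}),\qquad\langle\!\langle(1-I)|g|\rangle\!\rangle_t=O(e^{-\kappa t}). \tag{3.3}$$

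Indeed $|h(\epsilon)-1|\le C\epsilon^\kappa$ for all $\epsilon$, and $I=0$ requires $1+\eta\ge ce^{t/2}$. We fix $\kappa$ so small that Eq. (3.3) applies to

$$y,\qquad x^ky^{-\sigma^+},\qquad f_-e^{\kappa\ell_-/2},\qquad f_-(1+v_-+\ell_-)^3 .$$

For $0\le\gamma\le1$ and $0\le s\le\kappa/2$ we obtain

$$\mathcal Le^{-\gamma\xi-st}=e^{-\gamma\xi-st}\big[\Psi\big((1+\gamma)k,(1+\gamma)\sigma+s\big)+O(e^{-\kappa t})\big]. \tag{3.4}$$

Equation (3.2) will be used in two ways, for $[0,1]$-valued functions. Suppose first that $F=Ae^{-\xi}G$ at a given point, and that $V\le Ae^{-\xi}G$ at its retained children. Dropping the product term gives

$$\mathcal TV-F\le\rho_0e^{-\nu t}\big[Ae^{-\xi}\mathcal LG+\langle\!\langle(1-I)V_-\rangle\!\rangle_t\big]. \tag{3.5}$$

Suppose instead that $F=\delta e^{-\xi}G$ at the point, and that $F\ge\delta e^{-\xi}G$ at its retained children. Replacing $F_-$ by $IF_-$ gives

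$$\mathcal TF-F\ge\rho_0e^{-\nu t}\big[\delta e^{-\xi}\mathcal LG-\langle\!\langle IF_-F_+\rangle\!\rangle_t\big]. \tag{3.6}$$

## 4. Location of the front

Set $\theta=0,\frac12,\frac32$ according as $q<q_c$, $q=q_c$, $q>q_c$, and let

$$\zeta=\xi+\theta\log t .$$

We shall find positive constants $t_1,A_0,c_0,\zeta_0,\gamma_0$ such that, for $t\ge t_1$,

$$w\le A_0(1+\zeta^+)e^{-\zeta}, \tag{4.1}$$

$$w\ge c_0\quad\text{if }\zeta\le-\zeta_0, \tag{4.2}$$

$$1-w\le A_0e^{\gamma_0\zeta}. \tag{4.3}$$

These bounds imply Theorem 2. To see this, put $t=\log n$ and $X=\log U_n+\theta\log t$, so that $w=\langle\Phi(e^{X-\zeta})\rangle$. Then

$$\mathrm{Prob}(X\ge\zeta)\le\frac{w}{1-e^{-1}},\qquad\mathrm{Prob}(X<\zeta)\le e\,(1-w).$$

Thus $X$ has exponential tails, uniformly in $n\ge e^{t_1}$. Appendix A covers $3\le n<e^{t_1}$. Finally $R_n=\beta X$ for finite $q$, and $R_n'=X/q_c$ for $q=\infty$.

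In what follows we first choose $t_1$ large, and only then choose $A$ large or $\delta$ small. Constants $C,c$ do not depend on these three parameters. Constants $C_1,c_1$ may depend on $t_1$. In each comparison, the range $t\le2t_1$ is checked directly. For $t>2t_1$, retained children have time at least $t_1$.

**Below the transition**

Here $k=q$ and $\beta=1$. For the upper bound, take $G=1-e^{-\kappa t/2}$. Since $\Psi(q,\sigma+\kappa/2)>0$, Eq. (3.4) gives $\mathcal LG\le-ce^{-\kappa t/2}$ for large $t$. Let

$$F=\min(1,Ae^{-\xi}G)\quad(t\ge t_1),\qquad F=1\quad(t<t_1).$$

By appendix A, $w\le C_1e^{\sigma t-\xi}$ for $t\le2t_1$. So $F\ge w$ in this range when $A$ is large.

Consider a point where $F<w$, and put $V=\min(F,w)$. For large $A$, a weak child that is not retained satisfies

$$V_-\le Ae^{-\xi}x^qy^{-\sigma^+}.$$

If its time $t'$ is at least $t_1$, this follows from $V\le F$. Otherwise $V_-\le C_1e^{-\xi}f_-e^{\sigma t'}$. The factor $f_-e^{\sigma t'}$ is at most $e^{\sigma t_1}f_-$ when $\sigma\ge0$, and equals $x^qe^{\sigma t}\le x^q$ when $\sigma<0$.

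By Eq. (3.3), the bracket in Eq. (3.5) is at most $Ae^{-\xi}(-ce^{-\kappa t/2}+Ce^{-\kappa t})\le0$. Lemma 1 now gives Eq. (4.1).

For the lower bound, choose $0<\gamma\le1$ with $(1+\gamma)q\le q_c$. Since $\sigma_A(q)/q$ increases up to $q_c$, we have $\Psi((1+\gamma)q,(1+\gamma)\sigma)<0$. By Eq. (3.4), the function

$$G=1+e^{-\kappa t/2}-2e^{-\gamma\xi}$$

satisfies $\mathcal LG\ge ce^{-\gamma\xi}$ for large $t$. Let $F=\delta e^{-\xi}\max(G,0)$ for $t\ge t_1$, and $F=0$ otherwise.

Then $F\le2\delta e^{-\xi}$, and $F>0$ only if $\xi>0$. At such points

$$\langle\!\langle IF_-F_+\rangle\!\rangle_t\le C\delta^2e^{-2\xi}\le C\delta^2e^{-(1+\gamma)\xi},$$

so the bracket in Eq. (3.6) is nonnegative for small $\delta$. For $t_1\le t\le2t_1$, appendix A gives

$$w\ge c_1\min(1,e^{-\xi}), \tag{4.4}$$

which exceeds $F$ for small $\delta$. Hence $w\ge F$. Evaluating this where $e^{-\gamma\xi}=\frac14$, and using monotonicity in $\xi$, proves Eq. (4.2).

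**At and above the transition: the profiles**

Now $k=q_c$ and $\sigma>0$. Define $a,\mu>0$ by

$$a=\Big\langle\!\Big\langle\sum_\pm f_\pm\ell_\pm\Big\rangle\!\Big\rangle,\qquad2a\mu=\Big\langle\!\Big\langle\sum_\pm f_\pm v_\pm^2\Big\rangle\!\Big\rangle .$$

The first moment of $v$ vanishes exactly at $q_c$:

$$\Big\langle\!\Big\langle\sum_\pm f_\pm v_\pm\Big\rangle\!\Big\rangle=-k\Psi_q-\sigma\Psi_\sigma=aS(q_c)=0. \tag{4.5}$$

Thus $\mathcal L$ approximates the heat operator $-a(\partial_t-\mu\partial_\xi^2)$. Put $z=\zeta/\sqrt t$, and define a profile $\varphi$ and a weight $\omega$ by

$$\theta=\tfrac12:\qquad\varphi(z)=\int_0^ze^{-u^2/4\mu}du,\qquad\omega(z)=1;$$

$$\theta=\tfrac32:\qquad\varphi(z)=ze^{-z^2/4\mu},\qquad\omega(z)=(1+z^+)^{-3}.$$

Let $\chi_0(z)=z(1+z)^{-4}$ and $\chi=\chi_0-B\varphi$. For $z\ge-\frac12$, set

$$\overline G=t^{1/2-\theta}\big[\varphi(z)+t^{-1/4}\chi(z)\big],\qquad\underline G=t^{1/2-\theta}\big[\varphi(z)-t^{-1/4}\chi(z)\big].$$

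**Lemma 2.** *The constant $B>0$ can be chosen so that, for all large $t$ and all $\zeta\ge-1$,*

$$\mathcal L\overline G\le-c\,t^{-3/4-\theta}\omega(z),\qquad\mathcal L\underline G\ge0 .$$

The proof is in appendix B. We also need four elementary properties, valid for large $t$. In the first two, $G$ is either $\overline G$ or $\underline G$.

- **(a)** $|G|\le Ct^{-\theta}|\zeta|$ and $|G|\le C\omega(z)$.
- **(b)** $t^\theta G\to\zeta$ as $t\to\infty$, uniformly for bounded $\zeta$.
- **(c)** $\overline G\ge ct^{1/4-\theta}\min(z,1)\,\omega(z)$ for $z>0$.
- **(d)** A retained child has $\zeta'\ge\zeta-R$, where $R=(\sigma+\theta)\log2$.

Properties (a) and (b) use $\varphi(0)=\chi(0)=0$ and $\varphi'(0)=1$. Property (c) holds once $t^{1/4}\ge2B$. Property (d) follows from $v_\pm\ge-\sigma\log2$ and $t'\ge t/2$.

**At and above the transition: upper bound**

Since $q>1$, we have $U_m\le m^\sigma$. Also $\beta>1$ when $\theta=\frac32$. It follows that

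$$w\le C_1e^{-\xi}\omega(\xi)\qquad(t\le2t_1). \tag{4.6}$$

Moreover $z\le\xi^+/\sqrt t+2$, so

$$\omega(\xi)\le\omega(\xi^+/\sqrt t)\le C\omega(z). \tag{4.7}$$

Let $F=\min(1,Ae^{-\xi}\overline G)$ when $t\ge t_1$ and $\zeta\ge1$, and let $F=1$ otherwise. Note that $e^{-\xi}=t^\theta e^{-\zeta}$. Choose $A\ge\max(1,C_1)$ large enough for two further conditions:

- $F=1$ whenever $\zeta\le1+R$. This is possible by (b).
- $F\ge w$ for $t\le2t_1$. This is possible by (c), (4.6) and (4.7).

A point where $F<w$ then has $t>2t_1$ and $\zeta>1+R$. By (d), its retained children have $\zeta'\ge1$. So Eq. (3.5) applies with $V=\min(F,w)$ and $G=\overline G$.

Let $(t',\xi')$ be a weak child that is not retained. Then $\xi'\ge\xi$, and we claim that

$$V_-\le CAe^{-\xi'}\omega(z)=CAe^{-\xi}f_-\,\omega(z). \tag{4.8}$$

There are three cases.

1. If $t'<t_1$, use Eqs. (4.6) and (4.7).
2. If $t'\ge t_1$ and $\zeta'\ge1$, use $V\le F$, property (a), the bound $z'\ge\xi^+/\sqrt t$, and Eq. (4.7).
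3. If $t'\ge t_1$ and $\zeta'<1$, then $\xi\le\xi'<1$. Hence $V_-\le1\le e^{1-\xi'}$ and $\omega(z)\ge c$.

By Lemma 2 and Eqs. (3.3) and (4.8), the bracket in Eq. (3.5) is at most

$$Ae^{-\xi}\omega(z)\big(-ct^{-3/4-\theta}+Ce^{-\kappa t}\big)\le0 .$$

Lemma 1 gives $w\le F$, and (a) turns this into Eq. (4.1).

**At and above the transition: lower bound**

To absorb the nonlinear term we add the function

$$E=t^{-\theta}e^{-\zeta/2}=t^{-3\theta/2}e^{-\xi/2}.$$

Since $\sigma_A(q)/q$ decreases beyond $q_c$, we have $\Psi(\frac32q_c,\frac32\sigma)>0$. The factor $t^{-3\theta/2}$ only increases on passing to a retained child. Equation (3.4) therefore gives $\mathcal LE\ge cE$ for large $t$.

Put $G=\underline G+\frac12e^{-(1+R)/2}E$. By Lemma 2, $\mathcal LG\ge cE$ for $\zeta\ge-1$. By (b), $G<0$ on the strip $-1-R\le\zeta\le-1$. Define

$$F=\delta e^{-\xi}\max(G,0)\qquad(t\ge t_1,\ \zeta\ge-1-R),$$

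and $F=0$ otherwise. By (a),

$$F\le C\delta\,(2+R+\zeta)\,e^{-\zeta}\qquad(\zeta\ge-1-R), \tag{4.9}$$

so $F\le1$ for small $\delta$.

A point with $t>2t_1$ and $F>0$ has $\zeta>-1$. By (d), Eq. (3.6) applies there. At its retained children, Eq. (4.9) gives

$$F_\pm\le C\delta\,(2+\zeta)e^{-\zeta}f_\pm(1+|v_\pm|).$$

Therefore

$$\langle\!\langle IF_-F_+\rangle\!\rangle_t\le C\delta^2(2+\zeta)^2e^{-2\zeta}\le C\delta^2e^{-3\zeta/2}=C\delta^2e^{-\xi}E .$$

The linear term in Eq. (3.6) is at least $c\delta e^{-\xi}E$. Hence $F\le\mathcal TF$ for small $\delta$.

It remains to check $t_1\le t\le2t_1$.

- If $\theta=\frac12$, then $\beta=1$ and Eq. (4.4) holds. Since $G$ is bounded, $F\le C_1\delta\min(1,e^{-\xi})\le w$ for small $\delta$. We put $\xi_0=0$.
- If $\theta=\frac32$, the term $-\chi_0\sim-z^{-3}$ makes $G$ negative for large $z$. So $F$ is supported in a bounded interval of $\xi$, independent of $\delta$. By appendix A we can choose $\xi_0$ so that $w(t,\xi-\xi_0)\ge\frac12$ on that interval. This exceeds $F$ for small $\delta$.

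Lemma 1 gives $w(t,\xi-\xi_0)\ge F(t,\xi)$ everywhere. At $\zeta=1$, property (b) gives $F\ge c\delta$. This proves Eq. (4.2).

**The left tail**

We now deduce Eq. (4.3) from Eq. (4.2), in all three regimes. The idea is that every large side-branch gives the cluster a further independent chance of a large partition function.

Choose $\eta_0>0$ so that $x\ge\frac14$ on $[0,\eta_0]$. On this interval $\ell_-$ and $v_-$ are bounded. Let

$$F=\max(0,1-Ae^{\gamma_0\zeta})\quad(t\ge t_1),\qquad F=0\quad(t<t_1),$$

where $\gamma_0\le1$ is small, and $A$ is then taken large.

For $t_1\le t\le2t_1$, the inequality $1-\Phi(u)\le u^{-\gamma_0}$ and appendix A give $1-w\le C_1e^{\gamma_0\zeta}$. Thus $F\le w$ in this range.

Now let $t>2t_1$ and $F>0$, and put $V=\max(F,w)$. Since $A$ is large, $\zeta$ is so negative that Eq. (4.2) gives $V_-\ge c_0$ whenever $\eta\le\eta_0$. The strong child has $\zeta'\le\zeta+Cy$, so $1-V_+\le(1-F)e^{C\gamma_0y}$. Hence

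$$\frac{1-\mathcal TV}{1-F}\le\big\langle e^{C\gamma_0y}(1-c_0\mathbf 1_{\eta\le\eta_0})\big\rangle\le1+\rho_0e^{-\nu t}\big(C\gamma_0-c_0\langle\!\langle\mathbf 1_{\eta\le\eta_0}\rangle\!\rangle_t\big).$$

The last integral is bounded below by a positive constant for $t\ge t_1$. For small $\gamma_0$ the right side is therefore at most $1$, so $F\le\mathcal TV$. Lemma 1 yields Eq. (4.3), and Theorem 2 is proved. ∎

## 5. Interpretation of results

**The spectrum of a typical cluster**

Typical clusters are multifractal in the ordinary sense. Fix $q_0<q<q_c$, put $\alpha=\sigma_A'(q)$, and let $\varepsilon>0$. Let $N$ be the number of elementary branches with $n^{-\alpha-\varepsilon}\le p_i\le n^{-\alpha+\varepsilon}$.

For small $u>0$, the terms of $Z_n(q)$ outside this window sum to at most

$$n^{u(\alpha-\varepsilon)}Z_n(q+u)+n^{-u(\alpha+\varepsilon)}Z_n(q-u)=n^{-\sigma_A(q)-u\varepsilon+O(u^2)+o(1)},$$

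by Theorem 2, with $o(1)$ understood in probability. This is negligible compared with $Z_n(q)$. So with probability tending to one,

$$\left|\frac{\log N}{\log n}-S(q)\right|\le(q+1)\varepsilon .$$

On the other hand, Eq. (1.4) shows that a typical cluster has no branches with exponent $\alpha<\alpha_c$. The quenched spectrum is thus the annealed one, cut off exactly where $f(\alpha)$ reaches zero.

For $q>q_c$, Eqs. (1.3) and (1.4) show that $Z_n(q)/p_{\max}^q$ is bounded in probability. The single most active tip then carries a fraction of order one of the partition function.

**Comparison with the perturbation series**

The conclusion of Ref. 4 is correct for $q\le q_c$. For $q>q_c$, there is no crossover to the annealed exponent at any size. The discrepancy can be arbitrarily large. In model Z, bound the integrand of Eq. (1.1) below by $-1$ for $\eta<1$ and by $\sigma y$ for $\eta\ge1$. This gives $\sigma_A(q)\le2(1-\nu^2)/\nu^2$ for all $q\ge1$, whereas $\sigma_Q$ grows linearly.

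The following heuristic remark suggests why the resummation misses the transition. The natural exponent for correlations between two replicas is $\Delta=\sigma_A(2q)-2\sigma_A(q)$. With $f_\pm$ as in section 2, Eq. (1.1) implies

$$\Psi(2q,2\sigma_A(q))=\langle\!\langle f_-^2+(f_+-1)^2\rangle\!\rangle-2\langle\!\langle f_-\rangle\!\rangle .$$

To first order in $f_-$ and $f_+-1$, this gives $\Delta=2\langle\!\langle f_-\rangle\!\rangle/\langle\!\langle\ell_+\rangle\!\rangle$. That is the correction exponent of Ref. 4, and it is always positive. The exact $\Delta$, however, is negative for every $q\ge q_c$, by Theorem 1. The omitted quadratic terms reverse its sign.

**The Turkevich–Scher law**

In terms of the mass, the Turkevich–Scher law reads $p_{\max}\sim n^{-(1-\nu)}$. Equations (1.2) and (1.4) show that $p_{\max}$ is larger than this by a positive power of $n$, for every manifold satisfying (H1). The sum rule behind this inequality uses only the kinematic law for $y$ and its decay.

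The sign of the violation agrees with the estimate $\alpha_{\min}\approx0.665$ for planar DLA,$^{(7)}$ where $D-1\approx0.71$.

## 6. Conclusions

1. Every branched growth model satisfying (H1) and (H2) freezes at a finite $q_c>1$, the point at which the annealed $f(\alpha)$ vanishes.
2. The quenched and annealed dimensions agree if and only if $q\le q_c$. Beyond this point, $\sigma_Q(q)=q\alpha_c$.
3. The logarithm of the partition function is given by Eq. (1.3), up to a remainder with uniform exponential tails.
4. The largest growth probability is of order $n^{-\alpha_c}(\log n)^{-3/(2q_c)}$, and $\alpha_{\min}<D-1$.

We have not shown that the remainders converge in distribution, and we have not treated $q\le q_0$. Our theorems concern the branched growth model. Whether DLA itself behaves in the same way remains open.

## Appendix A: Branches of bounded mass

Fix $m_0\ge1$ and let $m\le m_0$. Let $Q_j$ be the sum of the squared masses of the dividing branches in generation $j$.

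A division multiplies the squared mass by $1-2y(1-y)$. Since $y$ is positive, nonincreasing and at most $\frac12$,

$$\langle Q_{j+1}\rangle\le(1-c_1)\langle Q_j\rangle,\qquad c_1=2\int_0^\infty\rho(\epsilon)\,y(\epsilon m_0)\big(1-y(\epsilon m_0)\big)\,d\epsilon>0 .$$

If the height $H$ exceeds $j$, then $Q_j\ge1$. Hence

$$\mathrm{Prob}(H>j)\le m_0^2(1-c_1)^j. \tag{A.1}$$

Each generation contains at most $m_0$ dividing branches, so $Z_m(q)\le1+m_0H$. Following the strong child at every division gives $p_{\max}\ge2^{-H}$, and so $U_m\ge m^\sigma2^{-kH}$. Equation (A.1) now has the following consequences.

- $\langle Z_m(q)\rangle\le C_1$ for all $m\le m_0$.
- For $1\le m\le m_0$, we have $\langle U_m^{-\gamma}\rangle\le C_1$ for all sufficiently small $\gamma>0$.
- Consequently $w\to1$ as $\xi\to-\infty$, uniformly for $0\le t\le\log m_0$. When $\beta=1$, also $w\ge c_1\min(1,e^{-\xi})$ in this range, for a suitable $c_1>0$.

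These are the bounds used in section 4, with $m_0=e^{2t_1}$.

## Appendix B: Proof of Lemma 2

**Choice of $B$**

Define

$$\mathcal AP=\mu P''+\tfrac z2P'+(\theta-\tfrac14)P .$$

Direct calculation gives $\mathcal A\varphi=\varphi/4$ and $\mathcal A\chi_0(0)=-8\mu$. As $z\to\infty$, it gives $\mathcal A\chi_0\sim(\theta-\frac74)z^{-3}$.

Thus $-\mathcal A\chi_0$ is positive near zero, and is at least $cz^{-3}$ for large $z$. On the compact interval between these regions, $\varphi$ is bounded below. When $\theta=\frac12$, it is also bounded below at infinity. For large $B$ there is therefore a $z_0>0$ such that

$$-\mathcal A\chi=-\mathcal A\chi_0+\tfrac B4\varphi\ge c\,\omega(z)\qquad(z\ge-z_0). \tag{B.1}$$

**Derivative bounds**

For $P=\varphi$ or $\chi$, $z\ge-\frac12$ and $j\le3$, we have $(1+|z|)^j|P^{(j)}(z)|\le C\omega(z)$. Also

$$\partial_\xi z=t^{-1/2},\qquad\partial_tz=-\frac z{2t}+\theta t^{-3/2}.$$

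For $G=\overline G$ or $\underline G$, it follows that

$$|\partial_t^i\partial_\xi^jG|\le Ct^{1/2-\theta-i-j/2}\,\omega(z)\qquad(i+j\le3). \tag{B.2}$$

**Expansion**

Let $\zeta\ge-1$, and consider a retained child with increments $(\ell,v)$. On the rectangle with opposite corners $(t,\xi)$ and $(t-\ell,\xi+v)$, we have $t/2\le t'\le t$ and $\zeta'\ge\zeta-R$.

If $\zeta'\ge0$, then $z'\ge z-R/\sqrt t$. If $\zeta'<0$, then both $z$ and $z'$ are $O(t^{-1/2})$. In either case, for large $t$, we have $z'\ge-\frac12$ and $\omega(z')\le C\omega(z)$. Taylor's formula and Eq. (B.2) give

$$G(t-\ell,\xi+v)=G-\ell G_t+vG_\xi+\tfrac12v^2G_{\xi\xi}+O\big((\ell^2+\ell|v|+|v|^3)\,t^{-1-\theta}\omega(z)\big).$$

Multiply by $f_\pm$, sum over the retained children, and integrate using Eq. (3.3). The coefficients of $G$ and $G_\xi$ in $\mathcal LG$ are $O(e^{-\kappa t})$, by Eqs. (1.1) and (4.5). Therefore

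$$\mathcal LG=-a\,(G_t-\mu G_{\xi\xi})+O\big(t^{-1-\theta}\omega(z)\big). \tag{B.3}$$

As a function of $(t,\zeta)$, the term $t^{1/2-\theta}\varphi(\zeta/\sqrt t)$ solves the heat equation with diffusion constant $\mu$. Hence

$$G_t-\mu G_{\xi\xi}=\mp\,t^{-3/4-\theta}\mathcal A\chi+\frac\theta tG_\xi ,$$

with the upper sign for $\overline G$ and the lower sign for $\underline G$. The last term comes from the shift $\theta\log t$, and is $O(t^{-1-\theta}\omega)$ by Eq. (B.2). Substitution in Eq. (B.3) yields

$$\mathcal LG=\pm\,a\,t^{-3/4-\theta}\mathcal A\chi+O\big(t^{-1-\theta}\omega(z)\big).$$

For large $t$, the condition $\zeta\ge-1$ implies $z\ge-z_0$. By Eq. (B.1) the first term then dominates, which proves Lemma 2. ∎
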